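# The Optimal Rate for Ordinal Embedding in Large Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a finite sample that comes within $\varepsilon$ of every point of a domain of $\mathbb R^d$ satisfying an interior ball condition. We show that, once $d$ exceeds an absolute constant, every embedding that respects all triple distance comparisons agrees with a similarity transformation up to a maximum error of order $\varepsilon^2$. This order cannot be improved, even when all quadruple comparisons are available. The rates obtained by Arias-Castro (2017) are $\sqrt\varepsilon$ for triples and $\varepsilon$ for quadruples.

## 1 Introduction

In ordinal embedding, a configuration of points has to be recovered from comparisons between its distances. Let $\Omega\subset\mathbb R^d$. A map $\phi:\Omega\to\mathbb R^d$ is *isotonic* if
$$\|x-y\|<\|x'-y'\|\ \Rightarrow\ \|\phi(x)-\phi(y)\|\le\|\phi(x')-\phi(y')\|,\qquad\forall x,y,x',y'\in\Omega,$$
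and *weakly isotonic* if this is required only when $x=x'$. These are the exact embeddings based on all quadruple comparisons and on all triple comparisons, respectively. Similarities are isotonic. The question is how far from a similarity such a map can be when $\Omega$ is a finite subset of a domain $U$ and
$$\varepsilon=\delta_H(\Omega,U):=\sup_{y\in U}\min_{x\in\Omega}\|x-y\|$$
is small.

Uniqueness in the continuum goes back to Shepard (1966); see Arias-Castro, Berenfeld and Kane (2023) for a recent treatment. Kleindessner and von Luxburg (2014) proved consistency for finite samples and quadruple comparisons. Arias-Castro (2017) extended this to triples. He proved the rate $O(\varepsilon)$ for quadruples, reported the rate $O(\sqrt\varepsilon)$ for triples, and asked for the optimal rates.

For triples on the line, Ellenberg and Jain (2019) obtained the upper bound $O(\varepsilon\log(1/\varepsilon))$ and a lower bound $\varepsilon^{1+o(1)}$. They asked whether the rate improves with the dimension. Random samples and noisy comparisons lead to different problems (Díaz, McDiarmid and Mitsche, 2018; Jain, Jamieson and Nowak, 2016). Here the sample is arbitrary and the comparisons are exact.

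Our main contribution is the optimal rate in all sufficiently large dimensions. It is $\varepsilon^2$, with no logarithmic factor, for triples and for quadruples alike.

Our second contribution is the geometric statement behind this rate. To locate a point $x$, one needs sample points $y,z$ for which $\|y-z\|-\|y-x\|$ is $O(\varepsilon^2)$ and has a prescribed sign. After an inversion, this is a question about points lying near hyperplanes. The Fourier method of Falconer (1985) and of Iosevich, Jorati and Łaba (2009) resolves such questions at scale $\varepsilon^{2d/(d+1)}$. There is an arithmetic obstacle at that scale: there are about $Q^{d+1}$ rational points and hyperplanes of height $Q$, and those that are not incident are at least of order $Q^{-2}$ apart. We get past it by using each sample point in both roles, as the center of a comparison and as one of its endpoints.

Two ideas in the proof come from elsewhere. Bentkus and Götze (1997), counting lattice points in ellipsoids, use symmetrization to show that the frequencies at which an exponential sum is large are either very close or far apart. Lemma 3 is an analogue for arbitrary samples. Its sumset argument is of a kind familiar from discretized sum-product theory (Bourgain, 2003).

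Section 2 states the results and derives the rate from the geometric statement. Section 3 proves that statement, and Section 4 lists what remains open.

## 2 Theory

A similarity is a map $x\mapsto\lambda Rx+b$ with $\lambda\ge0$ and $R$ orthogonal. We assume throughout that
$$U\subset\mathbb R^d\text{ is bounded and connected, and is a union of open balls of some radius }h>0.\tag{1}$$
This is the condition $U=U^h$ under which Arias-Castro (2017) reports the rate for triples. It holds for bounded domains with $C^2$ boundary and for connected finite unions of open balls.

### 2.1 Rates of convergence

**Theorem 1.** *There is an absolute constant $d_0$ such that the following holds for $d\ge d_0$. For $U$ as in (1), there is $C=C(U)$ such that, for every finite $\Omega\subset U$ and every weakly isotonic $\phi:\Omega\to\mathbb R^d$, some similarity $S$ satisfies*
$$\max_{x\in\Omega}\|\phi(x)-S(x)\|\le C\operatorname{diam}(\phi(\Omega))\,\delta_H(\Omega,U)^2 .$$

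The theorem applies in particular to isotonic maps, and it is already sharp for those.

**Proposition 1.** *Let $U$ be as in (1). There is $c>0$ such that, for all small $\varepsilon$, there are a finite $\Omega\subset U$ with $\delta_H(\Omega,U)\asymp\varepsilon$ and an isotonic $\phi$ with $\operatorname{diam}\phi(\Omega)\asymp1$ such that $\max_\Omega\|\phi-S\|\ge c\varepsilon^2$ for every affine map $S$.*

*Proof.* Take $\Omega=U\cap\varepsilon\mathbb Z^d$, so that $\delta_H(\Omega,U)\asymp\varepsilon$ by (1). Let $x_0\in\Omega$ be the midpoint of two other points of $\Omega$. Let $\phi$ move $x_0$ by $2c\varepsilon^2$ and fix all other points.

Distinct squared distances in $\Omega$ differ by at least $\varepsilon^2$. For small $c$, each of them changes by less than $\varepsilon^2/2$, so $\phi$ is isotonic. An affine map preserves midpoints, so it errs by at least $c\varepsilon^2$ at one of the three points. ∎

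### 2.2 Nearly isosceles triangles

Place the point to be located at the origin, and let
$$k(x,y)=\|x-y\|^2-\|x\|^2=\|y\|^2-2x\cdot y .$$
The sign of $k(x,y)$ is the outcome of comparing $y$ with the origin, as seen from $x$.

Call a measure $\mu$ *$\varepsilon$-spread* if it has mass at most $1$, has finite support in $\{1/4\le\|x\|\le1\}$, and satisfies $\mu(B(x,r))\le r^d$ for all $x$ and all $r\ge\varepsilon$. The index $a$ always runs through $1,2,3,4$, modulo $4$.

**Theorem 2.** *Let $d\ge d_0$, $\delta_n\to0$ and $\delta_n/\varepsilon_n^2\to\infty$. For each $a$, let $\mu_{a,n}$ be $\varepsilon_n$-spread and converge weakly to $\mu_{a,\infty}$. Suppose that, for all $a$ and $n$, the values of $k$ on $\operatorname{supp}\mu_{a,n}\times\operatorname{supp}\mu_{a+1,n}$ omit one of the intervals $(0,\delta_n)$ and $(-\delta_n,0)$. Then*
$$\Big(\prod_a\mu_{a,\infty}\Big)\Big\{\max_a|k(x_a,x_{a+1})|\le s\Big\}=o(s^4),\qquad s\to0 .$$

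The proof occupies Section 3. We first show how the rate follows.

### 2.3 Proof of Theorem 1

We use two results of Arias-Castro (2017), namely Theorem 1 and Lemma 4 of the arXiv version. The first says that a weakly isotonic map from a dense subset of $U$ to $\mathbb R^d$ is the restriction of a similarity. The second says that, under (1), a weakly isotonic $\phi$ on $\Omega\subset U$ satisfies
$$\|\phi(x)-\phi(x')\|\le C_d\operatorname{diam}(\phi(\Omega))\Big(\|x-x'\|/h+\sqrt{\delta_H(\Omega,U)/h}\Big)^{1/d}.$$

Suppose that Theorem 1 fails. Then there are samples $\Omega_n$, with $\varepsilon_n=\delta_H(\Omega_n,U)$, and weakly isotonic maps $\phi_n$ with images of diameter $1$, whose uniform distance $e_n$ to the similarities satisfies $e_n/\varepsilon_n^2\to\infty$. Since $e_n\le1$, we have $\varepsilon_n\to0$. We pass to subsequences freely.

**Linearization.** By the second result and the Arzelà–Ascoli argument, suitable translates of $\phi_n$ converge uniformly to a continuous map on $\bar U$. The limit is weakly isotonic, hence a similarity. Thus $e_n\to0$, and the ratio of a best approximating similarity tends to $1/\operatorname{diam}U$. Composing with the inverse of that similarity, we may assume that
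$$\phi_n(x)=x+\eta_nv_n(x),\qquad\max_{\Omega_n}\|v_n\|=1,\qquad\eta_n\to0,\qquad\eta_n/\varepsilon_n^2\to\infty,$$
and that no similarity approximates $\phi_n$ better than the identity does.

When points $x,y$ carry vectors $v,w$, write $\sigma_{xy}=(x-y)\cdot(v-w)$. With the vectors given by $v_n$,
$$\|\phi_n(x)-\phi_n(y)\|^2=\|x-y\|^2+2\eta_n\sigma_{xy}+O(\eta_n^2).$$
Let $\delta_n=\varepsilon_n\sqrt{\eta_n}$, so that $\delta_n/\varepsilon_n^2\to\infty$ and $\delta_n/\eta_n\to0$. Weak isotonicity gives, uniformly over $x,y,z\in\Omega_n$,
$$0<\|y-z\|^2-\|y-x\|^2<\delta_n\ \Rightarrow\ \sigma_{yx}\le\sigma_{yz}+o(1).\tag{2}$$

**Limit objects.** Let $\mathcal G$ be the Hausdorff limit of the graphs of the $v_n$. Let $\pi_n:U\to\Omega_n$ be a nearest-point map. Let $\gamma$ be the weak limit of the images of Lebesgue measure on $U$ under $y\mapsto(y,v_n(\pi_ny))$.

For an open ball $B$ with rational center and radius, let $\theta_B$ be the density of $\gamma(\cdot\times B)$. Call $(y,w)\in U\times\mathbb R^d$ *typical* if, for every such $B$ containing $w$, the point $y$ is a Lebesgue point of $\theta_B$ and $\theta_B(y)>0$. Then $\gamma$-almost every pair is typical, and typical pairs belong to $\mathcal G$.

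**Equilateral triangles.** Let $(x,v)\in\mathcal G$, let $(y,w)$ and $(z,w')$ be typical, and suppose that $xyz$ is a nondegenerate equilateral triangle. We claim that
$$\sigma_{yz}=\sigma_{yx}\quad\text{or}\quad\sigma_{yz}=\sigma_{zx}.\tag{3}$$

Suppose not, and choose $x_n\in\Omega_n$ with $(x_n,v_n(x_n))\to(x,v)$. For small rational balls $B\ni w$ and $B'\ni w'$, and small $r$, let
$$Y_n=\{y'\in B(y,r):v_n(\pi_ny')\in B\},\qquad Z_n=\{z'\in B(z,r):v_n(\pi_nz')\in B'\}.$$
Move the origin to $x_n$. By (2), for large $n$, the function $k$ omits $(0,\delta_n)$ or $(-\delta_n,0)$ on $\pi_nY_n\times\pi_nZ_n$. The same holds on $\pi_nZ_n\times\pi_nY_n$.

Let $\mu_{1,n}=\mu_{3,n}$ and $\mu_{2,n}=\mu_{4,n}$ be the images under $\pi_n$ of Lebesgue measure on $Y_n$ and on $Z_n$. Rescale so that the triangle has side $1/2$, and multiply the measures by a small constant. Theorem 2 then applies. Up to this normalization, the limit measures have densities at least $\theta_B$ on $B(y,r)$ and at least $\theta_{B'}$ on $B(z,r)$.

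Consider the map $(x_a)_a\mapsto(k(x_a,x_{a+1}))_a$, which vanishes at $(y,z,y,z)$. The gradient of $\sum_a\lambda_ak(x_a,x_{a+1})$ in $x_a$ is
$$-2\lambda_ax_{a+1}+2\lambda_{a-1}(x_a-x_{a-1}).$$
At $(y,z,y,z)$ it vanishes only if $\lambda_a=\lambda_{a-1}=0$. So the map is a submersion there, and remains one when any single $x_a$ is frozen.

Hence, for $s\le r$, the set $\{\max_a|k(x_a,x_{a+1})|\le s\}$ has volume at least $cr^{4d-4}s^4$ within the product of the four balls. Its sections at fixed $x_a$ have volume $O(r^{3d-4}s^4)$. Since $y$ and $z$ are Lebesgue points, for small $r$ all four densities are bounded below on at least half of this set, uniformly in $s$. This contradicts Theorem 2 and proves (3).

**Typical points.** If all three pairs are typical, (3) says that each of $\sigma_{xy},\sigma_{yz},\sigma_{zx}$ equals another one. So all three are equal.

For fixed $x$, the natural measure on small equilateral triangles $xyz$ has absolutely continuous marginals in $y$ and in $z$. If $(x,v)$ and $(x,v')$ are both typical, it follows that $(x-y)\cdot(v-v')=0$ for almost every $y$ near $x$, so $v=v'$. The typical pairs therefore form the graph of a bounded measurable function $v$, defined almost everywhere.

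What follows is an infinitesimal version of the fact that maps preserving equilateral triangles are similarities (Sikorska and Szostok, 2004). The relation $\sigma_{xy}=\sigma_{xz}$ is linear in $v$ and translation invariant, so mollifications of $v$ satisfy it locally.

For smooth $v$, shrinking the triangle gives $e\cdot Dv(x)e=e'\cdot Dv(x)e'$ for all unit vectors $e,e'$ at angle $\pi/3$. Thus the symmetric part of $Dv(x)$ is a scalar $c(x)$. Then $\sigma_{xy}/\|x-y\|^2$ is the mean of $c$ on $[x,y]$. Shrinking again gives $\nabla c\cdot(e-e')=0$, so $c$ is locally constant.

A vector field with skew-symmetric derivative is locally affine. Removing the mollification and using that $U$ is connected, we obtain
$$v(x)=v_\infty(x):=cx+Ax+b\quad\text{almost everywhere, with }A\text{ skew-symmetric.}$$

**Conclusion.** Let $(x,v)\in\mathcal G$ and $\Delta=v-v_\infty(x)$. By (1), $x$ lies in the closure of a ball contained in $U$. So the equilateral triangles $xyz$ with $y,z\in U$ have positive measure. For almost all of them, (3) gives $(x-y)\cdot\Delta=0$ or $(x-z)\cdot\Delta=0$. Hence $\Delta=0$.

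It follows that $\max_{\Omega_n}\|v_n-v_\infty\|\to0$. The similarity $x\mapsto(1+c\eta_n)\exp(\eta_nA)x+\eta_nb$ is then within $o(\eta_n)$ of $\phi_n$. This contradicts the optimality of the identity. ∎

## 3 More proofs

This section proves Theorem 2. We lift the points to a cone in $\mathbb R^{d+2}$ and measure by a parameter $K$ how far a subset is from behaving like a lattice. Between such subsets, only a set of frequencies of measure $K^{O(1/d)}$ matters. An omitted interval therefore forces one frequency to have a correlation of size $K^{-O(1/d)}$. This in turn produces a subset with parameter $K^{O(1/d)}\le\sqrt K$. The descent cannot continue indefinitely, because no subset has a small parameter.

We write $e(t)=e^{2\pi it}$. Constants implied by $\lesssim$ depend only on $d$. Measures have finite support and mass at most $1$. The *cut norm* of a kernel $F$ is
$$\|F\|_{\alpha,\alpha'}=\sup_{|f|,|g|\le1}\Big|\iint f(x)g(y)F(x,y)\,d\alpha(x)\,d\alpha'(y)\Big|,$$
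where a finite set in place of a measure stands for its uniform distribution.

An *$r$-cell* is a cube of the grid of mesh $r$, and $N_r(A)$ is the number of $r$-cells that meet $A$. We set
$$\mathcal E_r(\alpha)=(\alpha\times\alpha)\{\|x-x'\|\le r\}.$$
This is comparable to the sum of the squared masses of the $r$-cells. It changes by a bounded factor when $r$ does. For a probability measure, Cauchy–Schwarz gives $N_r(\operatorname{supp}\alpha)\gtrsim1/\mathcal E_r(\alpha)$.

In a statement with a parameter $K$, we use the following conventions.

- $X\lessapprox Y$ means $X\le K^CY$ with $C$ absolute, and $X\approx Y$ means $X\lessapprox Y\lessapprox X$.
- $K^{O(1/d)}$ denotes a number between $K^{-C/d}$ and $K^{C/d}$, with $C$ absolute.
- Exponents in a conclusion may depend on those in the hypothesis, but never on $d$.
- $K$ is so large that constants depending on $d$ are at most $K^{1/d}$.

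In dimension at most $d+2$, changing the scale by a factor $K^{O(1/d)}$ changes covering numbers by a factor $\approx1$. Only finitely many absolute exponents occur, and $d_0$ is chosen large compared with them.

### 3.1 Auxiliary results

We use the following classical facts.

*The double large sieve* (Bombieri and Iwaniec, 1986). If $\alpha,\alpha'$ are supported in a ball of radius $O(1)$ in $\mathbb R^j$, with $j\le d+2$, and if $|\tau|\ge1$, then
$$\|e(\tau x\cdot y)\|_{\alpha,\alpha'}^2\lesssim|\tau|^j\,\mathcal E_{1/|\tau|}(\alpha)\,\mathcal E_{1/|\tau|}(\alpha').\tag{4}$$

*Esseen's inequality* (Esseen, 1966). A measure $\nu$ on $\mathbb R$ satisfies $\nu([-r,r])\lesssim r\int_0^{1/r}|\hat\nu|$.

*Sumset estimates* (Tao and Vu, 2006). For finite nonempty subsets of an abelian group:

- Ruzsa's inequality states that $|A-C||B|\le|A-B||B-C|$.
- The Plünnecke–Ruzsa inequality states that if $|A+B|\le T|A|$, then a signed sum of $j$ copies of $B$ has at most $T^j|A|$ elements.
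- The Balog–Szemerédi–Gowers theorem states that if $a_1+a_2=a_3+a_4$ has at least $|A|^3/T$ solutions in $A$, with $T\ge2$, then some $A'\subset A$ has $|A'|\ge T^{-C}|A|$ and $|A'-A'|\le T^C|A'|$. Here $C$ is absolute.

By rounding, the first two also hold for $N_r$, up to constants depending on $d$.

### 3.2 A count of four-cycles

In the setting of Theorem 2, take $n$ large and drop it from the notation. Let
$$L=1/\delta,\qquad\kappa=L\varepsilon^2,\qquad V=L^{d/2+1},\qquad N=N_{1/L}.$$
Increasing $\varepsilon$ if necessary, we may assume that $\varepsilon\ge1/L$. We have $L\to\infty$ and $\kappa\to0$. In particular $\varepsilon\le L^{-1/2}$.

Fix a smooth probability density supported in $(0,1)$. Let $p_a$ be this density or its reflection, chosen so that $p_a(Lk)=0$ on $\operatorname{supp}\mu_a\times\operatorname{supp}\mu_{a+1}$. Let $P_a(t)=\sqrt L\,p_a(\sqrt L\,t)$. For $X_a\subset\operatorname{supp}\mu_a$, define
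$$M(X_1,\dots,X_4)=\int_{X_1\times\dots\times X_4}\prod_aP_a(k(x_a,x_{a+1}))\,d\mu_a(x_a).$$
Write $M$ for the value on the full supports.

**Lemma 1.** *Theorem 2 holds if $M\to0$.*

*Proof.* By Fourier inversion,
$$M=\int_{\mathbb R^4}\prod_a\hat p_a(\lambda_a/\sqrt L)\int e\Big(\sum_a\lambda_ak(x_a,x_{a+1})\Big)\prod_ad\mu_a\;d\lambda .$$
The factor $e(\lambda\|y\|^2)$ does not affect cut norms, so (4) gives
$$\|e(\lambda k)\|_{\mu_a,\mu_{a+1}}\lesssim\big(|\lambda|^{-1}+|\lambda|/L\big)^{d/2}.\tag{5}$$
Applying this to the largest $|\lambda_a|$ shows that the integrand is $O((1+\|\lambda\|)^{-d/2})$, uniformly in $n$.

Hence the image of $\prod_a\mu_{a,\infty}$ under $(k(x_a,x_{a+1}))_a$ has an integrable Fourier transform, and so a continuous density. By dominated convergence, the value of that density at $0$ is $\lim M$. ∎

The omitted intervals allow us to remove the low frequencies from $M$. Let $\chi$ be a smooth function that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Set
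$$g_a(\lambda)=\chi(\lambda/L^{1/8})\big[\hat p_a(\lambda/\sqrt L)-\hat p_a(\lambda/L)\big],\qquad G_a(t)=\int g_a(\lambda)e(\lambda t)\,d\lambda .$$
The bracket is $O(|\lambda|/\sqrt L)$, and it is the Fourier transform of $P_a(t)-Lp_a(Lt)$. Therefore $|P_a(k)-G_a(k)|\lesssim L^{-1/4}$ on $\operatorname{supp}\mu_a\times\operatorname{supp}\mu_{a+1}$.

For $\|y\|\ge1/4$ we also have $\int P_a(k(x,y))\,d\mu_a(x)\lesssim1$, since a slab of width $O(L^{-1/2})$ has mass $O(L^{-1/2})$. Replace one factor at a time and integrate along the remaining path of three edges. This gives
$$\int\Big|\prod_aP_a(k(x_a,x_{a+1}))-\prod_aG_a(k(x_a,x_{a+1}))\Big|\prod_ad\mu_a\lesssim L^{-1/4}.\tag{6}$$

**Lifts.** A *gauge* is a function $s$ with values in $[1,2]$. It lifts a point $x$ to
$$u=(u^-,u^0,u^+)=s(x)\,(1,x,\|x\|^2)\in\mathbb R\times\mathbb R^d\times\mathbb R .$$
Let $\Gamma$ be the set of all lifts of points with $1/4\le\|x\|\le1$. Define
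$$\beta(u,v)=u^-v^+-2u^0\cdot v^0,\qquad\beta_0(u,v)=\beta(u,v)+u^+v^- .$$
If $u,v$ lift $x,y$, then $\beta(u,v)=u^-v^-k(x,y)$. The form $\beta_0$ is symmetric, and $\beta_0(u,u)=0$ on $\Gamma$. Since $x=u^0/u^-$, any lift $m$ of an $\varepsilon$-spread measure satisfies
$$m(B(u,r))\lesssim\max(r,\varepsilon)^d.\tag{7}$$

Let $m_1,\dots,m_4$ be measures on $\Gamma$, and let $|f_a|\le1$. With $z_a=u_a^-u_{a+1}^-\in[1,4]$, the substitution $\lambda_a=\tau_az_a$ gives
$$\int\prod_af_a(u_a)G_a(k(x_a,x_{a+1}))\,dm_a=\int_{\mathbb R^4}\Theta(\tau)\,d\tau,\tag{8}$$
where
$$\Theta(\tau)=\int\prod_af_a(u_a)\,z_ag_a(\tau_az_a)\,e\big(\tau_a\beta(u_a,u_{a+1})\big)\,dm_a .$$

Define $\Phi(\tau)=0$ if some $|\tau_a|<L^{1/8}/4$, and otherwise
$$\Phi(\tau)=\prod_a(1+|\tau_a|/L)^{-d}\ \sup_{|f_a|\le1}\Big|\int\prod_af_a(u_a)\,e\big(\tau_a\beta(u_a,u_{a+1})\big)\,dm_a\Big|.$$

We have $|\lambda^jg_a^{(j)}(\lambda)|\lesssim(1+|\lambda|/L)^{-d}$ for $j\le2$. By Fourier inversion in $\log z$, the function $zg_a(\tau_az)$ is therefore, on $[1,4]$, a superposition of the functions $z^{iy}$ with total weight $O((1+|\tau_a|/L)^{-d})$. Each $z_a^{iy}$ factors and can be absorbed into $f_a$ and $f_{a+1}$. Thus
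$$|\Theta(\tau)|\lesssim\Phi(\tau).\tag{9}$$

### 3.3 Structured measures

A measure $m$ on $\Gamma$ is *$K$-regular* if
$$E_r(m):=m^{\otimes4}\{\|u_1-u_2+u_3-u_4\|\le r\}\le Kr\max(r,\varepsilon)^d,\qquad\forall r\ge1/L .$$
In particular, $E_{1/L}(m)\le K\kappa^{d/2}/V$.

Let $\bar u$ be the rounding of $u$ to $L^{-1}\mathbb Z^{d+2}$. The *factors* of $m$ are the three projections $A^-\subset\mathbb R$, $A\subset\mathbb R^d$ and $A^+\subset\mathbb R$ of the set $\{\bar u-\bar u':u,u'\in\operatorname{supp}m\}$. They are symmetric about the origin.

A probability measure is *$K$-structured* if it is $K$-regular and
$$|A^-|\,|A+A|\,|A^+|\le KV.$$
It is then $K'$-structured for all $K'\ge K$.

For such a measure, regularity gives
$$N_r(A^-)N_r(A)N_r(A^+)\gtrsim\big(Kr\max(r,\varepsilon)^d\big)^{-1},\qquad r\ge1/L.$$
Taking $r=1/L$, we find
$$K^2\gtrsim\kappa^{-d/2},\qquad|A^-||A||A^+|\approx V,\qquad|A+A|\approx|A|.\tag{10}$$
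Using $N_r(A^\pm)\lesssim\min(1/r,|A^\pm|)$, we also find
$$N_r(A)\gtrapprox\begin{cases}r^{1-d},&L^{-1/2}\le r\le1,\\ |A|/(rL),&1/L\le r\le L^{-1/2}.\end{cases}\tag{11}$$

Below, $m$ and $m'$ are $K$-structured, with factors $(A^-,A,A^+)$ and $(B^-,B,B^+)$. The first lemma shows that a correlation between them passes to each pair of factors.

**Lemma 2.** *Let $b\in\{\beta,\beta_0\}$ and $1\le|\tau|\le K^{1/d}L$, and suppose that $\|e(\tau b)\|_{m,m'}\ge1/K$. Then:*

1. *$\|e(2\tau x\cdot y)\|_{A,B}\gtrapprox1$.*
2. *$|A^-||B^+|\lessapprox L^2/|\tau|$. If $b=\beta_0$, the same bound holds for $|A^+||B^-|$.*
3. *If $|\tau|\le\sqrt L$, then $|\tau|\le K^{O(1/d)}$. Otherwise $|A||B|\lessapprox L^d(|\tau|/L)^{d-2}$.*

*Proof.* Rounding $u$ multiplies the kernel by $e(\Delta(u)\cdot v)$, where $\|\Delta(u)\|\lesssim K^{1/d}$. Let $\zeta$ be a fixed smooth cutoff equal to $1$ near $\Gamma$. There,
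$$e(\pm\Delta(u)\cdot v)=\int\hat\zeta(\xi\mp\Delta(u))\,e(\xi\cdot v)\,d\xi,\qquad\int\sup_u|\hat\zeta(\xi\mp\Delta(u))|\,d\xi\lessapprox1 .$$
So rounding $u$, and then $v$, changes the cut norm by a factor $\approx1$. Two applications of Cauchy–Schwarz now give
$$\mathbb E\,e\big(\tau b(\bar u_1-\bar u_2,\bar v_1-\bar v_2)\big)\gtrapprox1,$$
where $u_1,u_2\sim m$ and $v_1,v_2\sim m'$ are independent.

The law $\alpha$ of $\bar u_1-\bar u_2$ satisfies $\sum_z\alpha(z)^2\lessapprox1/V$. For a large absolute $C$, its atoms of mass above $K^C/V$ therefore have negligible total mass. What remains has density $\lessapprox1$ with respect to the uniform distribution on $A^-\times A\times A^+$. The same holds for $m'$.

Thus $e(\tau b)$ has cut norm $\gtrapprox1$ on the two product sets. Freezing all but one pair of factors gives (1), and also $\|e(\tau xy)\|_{A^-,B^+}\gtrapprox1$. By (4),
$$|A^-||B^+|\lessapprox|\tau|(1+L/|\tau|)^2\approx L^2/|\tau|.$$
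When $b=\beta_0$, the other pair is treated in the same way. This proves (2).

For any ball $B(z,r)$ we have $|A\cap B(z,r)|\,N_r(A)\lesssim|A+A|$. So the uniform distribution on $A$ has $\mathcal E_r\lessapprox1/N_r(A)$, and likewise for $B$. Part (1) and the large sieve yield
$$N_{1/|\tau|}(A)\,N_{1/|\tau|}(B)\lessapprox|\tau|^d .$$
Part (3) follows from (11) when $|\tau|\le L$, and directly when $|\tau|>L$. ∎

We say that $m$ and $m'$ are *linked at $\tau$* if
$$|\tau|=K^{O(1/d)}L,\qquad|A||B|\approx L^d,\qquad\|e(2\tau x\cdot y)\|_{A,B}\gtrapprox1 .$$
This relation is symmetric in $m$ and $m'$.

For finite subsets of $\mathbb R^d$, write $D\sim D'$ if $N(D-D')\lessapprox\min(N(D),N(D'))$. Up to the value of the exponent, this relation is transitive by Ruzsa's inequality, and it is preserved by a common dilation by $K^{O(1/d)}$. Let
$$R(A)=\{\rho:|\rho|=K^{O(1/d)},\ \rho A\sim A\}.$$

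**Lemma 3.**

1. *If $K$-structured measures with middle factors $A_1,A_2$ are linked to $m'$ at $\tau_1,\tau_2$, then $(\tau_1/L)A_1\sim(\tau_2/L)A_2$.*
2. *The set $R(A)$ has Lebesgue measure at most $K^{O(1/d)}/L$.*
3. *The set of $\tau$ at which $m$ and $m'$ are linked has measure at most $K^{O(1/d)}$.*

*Proof.* (1) Let $\rho_i=\tau_i/L$. Multiply the two sums that realize the cut norms, with variables $(x_1,y)$ and $(x_2,y')$. Then fix the best of the $|B-B|\lessapprox|B|$ values of $y'-y$. This shows that
$$\|e(2Lx\cdot y)\|_{\alpha,B}\gtrapprox1,$$
where $\alpha$ is the law of $\rho_1x_1+\rho_2x_2$ for independent uniform $x_i\in A_i$.

By (4), after a rescaling by $K^{O(1/d)}$,
$$\mathcal E_{1/L}(\alpha)\gtrapprox|B|/L^d\approx1/|A_1|\approx1/|A_2|.$$
So some $1/L$-cell contains $\rho_1x_1+\rho_2x_2$ for $\gtrapprox|A_1|$ pairs. Each $x_1$ occurs in $\lessapprox1$ of these pairs. Hence there is $D\subset\rho_1A_1$, with $N(D)\gtrapprox|A_1|$, that lies within $O(1/L)$ of a translate of $\rho_2A_2$. By Ruzsa's inequality and (10),
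$$N(\rho_1A_1-\rho_2A_2)\lesssim N(\rho_1A_1-D)\,N(D-\rho_2A_2)/N(D)\lessapprox|A_1|.$$

(2) Let $\rho,\rho'\in R(A)$, with $\eta=\rho-\rho'\in[1/L,1]$. We have $A+\eta A\subset A+\rho A-\rho'A$. The Plünnecke–Ruzsa inequality, applied to $A$ and $A\cup\rho A\cup\rho'A$, gives $N(A+\eta A)\lessapprox|A|$.

On the other hand, translate $\eta A$ by one point of $A$ from each $\eta$-cell that meets $A$. These translates have bounded overlap. With $r=\max(\eta,1/(L\eta))$, we get from (11) that
$$N(A+\eta A)\gtrsim N_\eta(A)\,N_{1/(L\eta)}(A)\gtrapprox r^{2-d}|A|.$$
Hence $r\ge1/T$ for some $T=K^{O(1/d)}$. Any two elements of $R(A)$ are therefore either within $T/L$ of each other or at least $1/T$ apart. Covering the range of $\rho$ by intervals of length $1/(2T)$ proves (2).

(3) Fix one such frequency $\tau_0$. By (1), all the others lie in $\tau_0R(A)$. ∎

The next lemma is where we use that the comparisons form a cycle.

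**Lemma 4.** *We have*
$$\int_0^{4L}\|e(\tau\beta_0)\|_{m,m'}\,d\tau\le K^{O(1/d)}.\tag{12}$$
*If $m_1,\dots,m_4$ are $K$-structured, then*
$$\int\Phi\le K^{O(1/d)},\qquad\int_{\{\Phi<1/K\}}\Phi\le K^{-1/2}.\tag{13}$$
*Moreover, if $\Phi(\tau)\ge1/K$, then either $L\le K^{O(1/d)}$, or $m_a$ and $m_{a+1}$ are linked at $\tau_a$ for every $a$.*

*Proof.* Suppose that $\Phi(\tau)\ge1/K$. Then $L^{1/8}/4\le|\tau_a|\le K^{1/d}L$. Freezing two of the four variables shows that $\|e(\tau_a\beta)\|_{m_a,m_{a+1}}\ge1/K$, so Lemma 2 applies to each edge.

If some $|\tau_a|\le\sqrt L$, that lemma gives $L\le K^{O(1/d)}$. Otherwise it gives
$$F_a:=\big(|A_a^-||A_{a+1}^+|\big)^2|A_a||A_{a+1}|\lessapprox V^2(|\tau_a|/L)^{d-4}\lessapprox V^2 .$$
But $\prod_aF_a\approx V^8$ by (10). So every $F_a\approx V^2$. This forces $|\tau_a|=K^{O(1/d)}L$ and $|A_a||A_{a+1}|\approx L^d$, which proves the last assertion.

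The set $\{\Phi\ge1/K\}$ thus has measure at most $K^{O(1/d)}$. This is trivial in the first case, and it follows from Lemma 3 in the second. The same argument applies with $2^jK$ in place of $K$, so
$$\int_{\{\Phi<1/K\}}\Phi\le\sum_{j\ge1}2^{1-j}K^{-1}(2^jK)^{C/d}\le K^{-1/2}.$$
Since $\Phi\le1$, this proves (13).

For (12), suppose that the integrand is at least $1/K$ at $\tau\ge1$. If $\tau\le\sqrt L$, then $\tau\le K^{O(1/d)}$. Otherwise
$$V^2\approx|A^-||B^+|\cdot|A^+||B^-|\cdot|A||B|\lessapprox V^2(\tau/L)^{d-4},$$
and as before $m$ and $m'$ are linked at $\tau$. So this level set also has measure at most $K^{O(1/d)}$, and we sum over levels in the same way. ∎

A *$K$-piece* of $\mu_a$ is a nonempty subset of its support, equipped with a gauge, such that the lift of the normalized restriction of $\mu_a$ is $K$-structured. A union of pieces is far more regular than its members are assumed to be.

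**Lemma 5.** *Let $X$ be contained in a disjoint union of $K$-pieces of $\mu_a$. Give $X$ a gauge that, on piece $i$, is a constant $\rho_i\in[1/2,2]$ times the gauge of that piece. Then the lift $m$ of $\mu_a|_X$ is $K^{O(1/d)}$-regular.*

*Proof.* We may assume that $1/L\le r\le1$. Let $w=u_1-u_2+u_3$. If $\|w-u_4\|\le r$, then $\beta_0(w,w)=O(r)$, because $\beta_0(u_4,u_4)=0$. Moreover,
$$\tfrac12\beta_0(w,w)=\beta_0(u_1,u_3)-\beta_0(u_1,u_2)-\beta_0(u_2,u_3).$$
Use (7) for $u_4$, apply Esseen's inequality, and freeze $u_2$. This gives
$$E_r(m)\lesssim r\max(r,\varepsilon)^d\int_0^L\|e(\tau\beta_0)\|_{m,m}\,d\tau .$$
If piece $i$ has mass $w_i$ and structured lift $m_i$, the integrand is at most $\sum_{i,j}w_iw_j\|e(\rho_i\rho_j\tau\beta_0)\|_{m_i,m_j}$. We conclude by (12). ∎

### 3.4 From correlation to structure

In this subsection, the parameter in $\lessapprox$ is $H$.

**Lemma 6.** *Let $m_1,\dots,m_4$ be $H$-regular measures on $\Gamma$. Suppose that $\Phi(\tau)\ge1/H$ and that $|\tau_a|\ge\max(\sqrt L,L/H)$ for all $a$. Then each $m_a$ has a normalized restriction that is $H^{O(1)}$-structured.*

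*Proof.* By cyclic symmetry, it suffices to treat $m_1$. All four masses are at least $1/H$, so we may normalize them to $1$, at the cost of $H^5$-regularity. Note that $|\tau_a|\le H^{1/d}L$. Let $t=\min(L,|\tau_1|,\dots,|\tau_4|)$, so that
$$E_{1/t}(m_a)\lessapprox1/V.\tag{14}$$

**Large Fourier coefficients.** Let $Z$ be an alternating sum of four independent samples from $m_1$. Let $W$ be an independent such sum from $m_3$. Apply Hölder's inequality with exponent $4$ in the variables $(u_2,u_4)$. This gives $\mathbb E\,|\hat m_2(\xi)||\hat m_4(\xi')|\ge H^{-4}$, where
$$\xi=(\tau_2W^+,\,-2\tau_1Z^0-2\tau_2W^0,\,\tau_1Z^-),\qquad\xi'=(\tau_4Z^+,\,-2\tau_3W^0-2\tau_4Z^0,\,\tau_3W^-).$$
So the event $\mathcal A$ that both moduli are at least $H^{-4}/2$ has probability $\gtrapprox1$.

Call a unit cell *large* if $|\hat m_2|\ge H^{-4}/2$ somewhere in it. Suppose that a ball of radius $O(T)$, with $T\ge t$, meets $\ell$ large cells. Choose such a frequency in each. Apply (4) to these frequencies, recentered and divided by $T$, and to the law of the difference of two samples from $m_2$. We obtain
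$$\ell\lessapprox T^{d+2}E_{1/T}(m_2)\lessapprox T^{d+2}/V.$$

By a *$T$-cylinder* we mean a set on which the middle coordinate lies in a given ball of radius $O(H^{1/d}T)$ and the two outer coordinates are $O(H^{1/d}L)$. For $t\le T\le H^{1/d}L$, it is covered by $\lessapprox1$ balls of radius $T$. Therefore
$$\text{a $T$-cylinder meets }\lessapprox V(T/L)^d\text{ large cells.}\tag{15}$$
The same holds for $m_4$.

**Probabilities of cells.** Let $q(Z)$ be the probability, under the law of $Z$, of the $1/t$-cell in which $Z$ falls. Define $q_-(Z)$, $q_0(Z)$, $q_+(Z)$, $q_{-0}(Z)$ and $q_{0+}(Z)$ in the same way from the indicated coordinates. Use the same notation for $W$, with its own law. By (14) and Cauchy–Schwarz, we always have
$$q(Z),\ q(W)\lessapprox1/V.\tag{16}$$

Each use of Markov's inequality below discards an event of probability at most $\mathbb P(\mathcal A)/100$. There are fewer than twenty uses.

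Let $Y$ be a function of $W$ that determines a $T$-cylinder containing $\xi$. There are two choices of interest:

- $Y$ is constant, and $T=L$.
- $Y$ is the cell of $(W^-,W^0)$, and $T=|\tau_1|$. This is allowed because $|\tau_2|/t\le H^{1/d}|\tau_1|$.

Let $I$ be the $1/t$-cell of $W^+$, and let $q_+(W\mid Y)$ be its conditional probability given $Y$. Let $\ell(Y,I)$ be the number of large cells that meet the cylinder and whose first side meets $\tau_2I$. By (15), $\sum_I\ell(Y,I)\lessapprox V(T/L)^d$. So Markov's inequality gives
$$\ell(Y,I)\lessapprox V(T/L)^d\,q_+(W\mid Y).$$

Given $W$, the unit cell of $\xi$ determines $(Z^-,Z^0)$ to within $O(1/t)$. On $\mathcal A$, this vector therefore lies in one of $O(\ell(Y,I))$ cells determined by $W$. By independence and Markov's inequality, $q_{-0}(Z)\gtrapprox1/\ell(Y,I)$ on $\mathcal A$. Thus
$$q_{-0}(Z)\,q_+(W\mid Y)\gtrapprox(L/T)^d/V .$$
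With (16), the two choices of $Y$ give
$$q_{-0}(Z)\,q_+(W)\gtrapprox1/V,\qquad q_{-0}(Z)\gtrapprox(L/|\tau_1|)^d\,q_{-0}(W).$$

Repeat the argument with the roles of the two outer coordinates exchanged, and then do both again for $\xi'$. We get
$$\begin{aligned}
q_{0+}(W)\,q_-(Z)&\gtrapprox1/V,&\qquad q_{0+}(W)&\gtrapprox(L/|\tau_2|)^d\,q_{0+}(Z),\\
q_{-0}(W)\,q_+(Z)&\gtrapprox1/V,&q_{-0}(W)&\gtrapprox(L/|\tau_3|)^d\,q_{-0}(Z),\\
q_{0+}(Z)\,q_-(W)&\gtrapprox1/V,&q_{0+}(Z)&\gtrapprox(L/|\tau_4|)^d\,q_{0+}(W).
\end{aligned}$$
Every factor $(L/|\tau_a|)^d$ is at least $1/H$. The four inequalities on the right therefore show that
$$t=H^{O(1/d)}L,\qquad q_{-0}(Z)\approx q_{-0}(W),\qquad q_{0+}(Z)\approx q_{0+}(W).$$

Finally, $q_{-0}\,q_{0+}/q_0$ is a probability distribution on cells, so its ratio to $q$ has expectation at most $1$. Markov's inequality and (16) give
$$q_0(Z)\gtrapprox Vq_{-0}(Z)\,q_{0+}(Z).$$

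Fix a value of $W$ for which all these inequalities hold with probability $\gtrapprox1$. Put $b=q_{-0}(W)$ and $b'=q_{0+}(W)$. With that probability,
$$q_-(Z)\gtrapprox\frac1{b'V},\qquad q_0(Z)\gtrapprox bb'V,\qquad q_+(Z)\gtrapprox\frac1{bV}.$$
These conditions confine the three coordinates to $\lessapprox b'V$, $\lessapprox1/(bb'V)$ and $\lessapprox bV$ cells, respectively. The product of these three numbers is $V$. Since $t=H^{O(1/d)}L$, we may pass to $1/L$-cells.

We have shown the following. Let $\alpha$ be the law of $\bar u-\bar u'$ for independent $u,u'\sim m_1$. There is a product set $\Pi=\Pi^-\times\Pi^0\times\Pi^+$ of grid points such that
$$|\Pi|\lessapprox V,\qquad(\alpha\times\alpha)\{z+z'\in\Pi\}\gtrapprox1 .$$

**Extracting the subset.** Atoms of $\alpha$ with mass above $H^C/V$ contribute negligibly to this probability, because $\sum_z\alpha(z)^2\lessapprox1/V$. So do atoms with mass below $H^{-C}/V$, because $|\Pi|\lessapprox V$. The set $D$ of remaining atoms has $|D|\lessapprox V$, and it contains $\gtrapprox V^2$ pairs with sum in $\Pi$.

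Keep the elements that belong to $\gtrapprox V$ such pairs. By averaging, $\gtrapprox V$ of them lie in a single translate of $\Pi$. Call this set $D_1$. By Cauchy–Schwarz, the equation $z_1+z_1'=z_2+z_2'$ has $\gtrapprox V^3$ solutions with $z_i\in D_1$ and $z_i'\in D$. By Cauchy–Schwarz again, it has $\gtrapprox V^3$ solutions within $D_1$.

The Balog–Szemerédi–Gowers theorem and the Plünnecke–Ruzsa inequality give $D_2\subset D_1$ with $|D_2|\gtrapprox V$ and $|\Sigma+D_2|\lessapprox V$, where $\Sigma=D_2-D_2+D_2-D_2$.

Let $\pi$ be one of the three projections. Some fiber of $\pi$ contains at least $|D_2|/|\pi\Pi|$ points of $D_2$. Adding that fiber to $\Sigma$ shows that
$$|\pi\Sigma|\le|\Sigma+D_2|\,|\pi\Pi|/|D_2|\lessapprox|\pi\Pi| .$$

Since $\alpha(D_2)\gtrapprox1$, there is $u'$ such that $\{u:\bar u-\bar u'\in D_2\}$ has $m_1$-mass $\gtrapprox1$. The normalized restriction of $m_1$ to this set is $H^{O(1)}$-regular. Its factors satisfy $|A^-||A+A||A^+|\lessapprox|\Pi|\lessapprox V$. ∎

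### 3.5 Proof of Theorem 2

The first lemma starts the descent, and the second performs one step.

**Lemma 7.** *There is an absolute constant $C_1$ such that, if $M(X_1,\dots,X_4)\ge L^{-1/5}$, then each $X_a$ contains an $L^{C_1}$-piece.*

*Proof.* Lift each $\mu_a|_{X_a}$ with the gauge $1$. The lifts are $O(L)$-regular by (7). By (6), (8) and (9),
$$L^{-1/5}\lesssim\int\Phi\le(\sup\Phi)^{1/2}\int\Phi^{1/2}\lesssim L^4(\sup\Phi)^{1/2}.$$
So $\Phi(\tau)\ge L^{-9}$ for some $\tau$. If some $|\tau_a|\le\sqrt L$, then (5) would give $\Phi(\tau)\lesssim L^{-d/16}$, which is impossible. Lemma 6 now applies with $H=L^9$. ∎

**Lemma 8.** *Let $K\le L^{2C_1}$, and let each $X_a$ be a disjoint union of $K$-pieces. If $M(X_1,\dots,X_4)\ge K^{-1/d}$, then each $X_a$ contains a $\sqrt K$-piece.*

*Proof.* Since $d$ is large, every factor $K^{O(1/d)}$ below is at most $\min(K^{1/4},L^{1/10})$. Errors of size $K^{-1/2}$ or $L^{-1/4}$ are therefore negligible. The alternative $L\le K^{O(1/d)}$ in Lemma 4 does not occur.

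A *tuple* consists of one piece from each $X_a$, and its *weight* is the product of their masses. A frequency $\tau$ is *resonant* for a tuple if the corresponding function $\Phi$ satisfies $\Phi(\tau)\ge1/K$. A tuple is *active* if it has a resonant frequency.

Form a graph whose vertices are the pieces, labelled by $a$. Join a piece of $X_a$ to a piece of $X_{a+1}$ if they are linked at some frequency, with the exponents provided by Lemma 4. This graph is bipartite, and every active tuple is a four-cycle in it.

**Choosing a root.** We use (6), (8), (9) and (13). Inactive tuples contribute $O(K^{-1/2}+L^{-1/4})$ to $M(X_1,\dots,X_4)$. Any family of tuples of total weight $\theta$ contributes at most $\theta K^{O(1/d)}+O(L^{-1/4})$.

Define the degree of a piece of $X_1$ as the total mass of its neighbors in $X_2$. The active tuples whose first piece has degree below $\theta$ have total weight at most $\theta$. For a suitable $\theta=K^{-O(1/d)}$, the other active tuples thus contribute at least $K^{-1/d}/2$.

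Averaging over the pieces of $X_2$, we find a piece $o$ such that the active tuples whose first piece is adjacent to $o$ contribute at least $K^{-O(1/d)}$. All their pieces are within graph distance $3$ of $o$. Discard the pieces that are farther away.

**Aligning the gauges.** Take a breadth-first tree rooted at $o$, and choose a linking frequency for each of its edges. Set $\rho_o=1$, and define $\rho_i>0$ by requiring $\rho_i\rho_j=|\tau|/L$ along each tree edge $ij$ with frequency $\tau$. Then $\rho_i=K^{O(1/d)}$.

Write $A_i$ for the middle factor of piece $i$. By Lemma 3(1), $\rho_jA_j\sim A_o$ for every $j$ at even distance from $o$.

Now suppose that two remaining pieces $i$ and $j$ are linked at any frequency $\tau$, with $i$ at odd and $j$ at even distance from $o$. Let $j'$ be the parent of $i$. Lemma 3(1) gives $(\tau/L)A_j\sim\rho_i\rho_{j'}A_{j'}$, and hence
$$\frac{\tau}{\rho_i\rho_j}\in L\cdot R(A_o).\tag{17}$$
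The set on the right does not depend on $i$ or $j$. By Lemma 3(2), it has measure at most $K^{O(1/d)}$.

Multiply the gauge of each piece $i$ by $\rho_i$. The resulting values occupy at most $K^{O(1/d)}$ dyadic intervals. So there are subsets $X_a'\subset X_a$, on each of which the values lie in a single interval $[2^{n_a},2^{n_a+1}]$, such that
$$M(X_1',\dots,X_4')\ge K^{-O(1/d)}.$$
Dividing by $2^{n_a}$ gives a gauge on $X_a'$. By Lemma 5, the corresponding lift $m_a$ of $\mu_a|_{X'_a}$ is $K^{O(1/d)}$-regular.

**Finding one large correlation.** Let $\Theta$ and $\Phi$ now refer to $m_1,\dots,m_4$, with $f_a=1$ in $\Theta$. By (6) and (8),
$$\Big|\int\Theta\Big|\ge K^{-O(1/d)}.$$

Split $\Theta$ according to tuples. For the tuple $(i_1,\dots,i_4)$, the frequency $\tau_a$ in the new gauge corresponds to the frequency $2^{-n_a-n_{a+1}}\rho_{i_a}\rho_{i_{a+1}}\tau_a$ in the old one. Let $\mathcal R$ be the set of $\tau$ that correspond to a resonant frequency for at least one tuple.

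By Lemma 4 and (17), $\mathcal R$ has measure at most $K^{O(1/d)}$, and $|\tau_a|=K^{O(1/d)}L$ on $\mathcal R$. Change variables tuple by tuple, and apply (9) and (13) with $f_a$ the indicator of $X_a'$. This gives $\int_{\mathcal R^c}|\Theta|\lesssim K^{-1/2}$.

Hence $\Phi(\tau)\ge K^{-O(1/d)}$ for some $\tau\in\mathcal R$. Lemma 6 applies with $H=K^{C/d}$ for an absolute $C$. It produces in each $X_a'$ a piece with parameter $H^{O(1)}=K^{O(1/d)}\le\sqrt K$. ∎

**Conclusion.** Let $K_0=\kappa^{-d/5}$ and $K_j=K_{j-1}^2$. These numbers tend to infinity with $n$, so our conventions apply to them. By (10), there is no $K_0$-piece when $n$ is large. Let $J\ge0$ be the first index with $K_J\ge L^{C_1}$.

For each $a$, and for $j=1,\dots,J$ in turn, remove from what is left of $\operatorname{supp}\mu_a$ a maximal disjoint family of $K_j$-pieces. Call its union $X_{a,j}$, and call the final remainder $X_{a,J+1}$. By construction, $X_{a,j}$ contains no $K_{j-1}$-piece.

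Classify each $(x_1,\dots,x_4)$ by the largest index $j$ among its four points, and by a position $a$ at which that index occurs. For $j\le J$, apply Lemma 8 with $X_{a,j}$ in position $a$ and with $\bigcup_{i\le j}X_{a',i}$ in every other position $a'$. It shows that the class contributes less than $K_j^{-1/d}$. For $j=J+1$, Lemma 7 bounds the contribution by $L^{-1/5}$. Therefore
$$M\le4\sum_{j\ge1}\kappa^{2^j/5}+4L^{-1/5}\to0 .$$
By Lemma 1, this proves Theorem 2. ∎

## 4 Discussion

In large dimension, triple comparisons already achieve the best worst-case rate that quadruple comparisons allow, and the cubic grid is a worst sample up to a constant factor. Three questions remain.

- What is the optimal rate for $2\le d<d_0$? The threshold $d_0$ could be computed from the proof, but it is very large, and our results say nothing below it. Some restriction is necessary: on the line, a point of $\varepsilon\mathbb Z$ can be moved by $\varepsilon/4$ without reversing any comparison.
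- How does the constant in Theorem 1 depend on $U$? Our derivation from Theorem 2 uses compactness and gives no value.
- Does the rate hold at sharp corners? We used that every point of $\bar U$ is a vertex of equilateral triangles whose other two vertices lie in $U$. This fails at the tip of a narrow cone.

## References

Arias-Castro, E. (2017). Some theory for ordinal embedding. *Bernoulli* 23, 1663–1693. arXiv:1501.02861.

Arias-Castro, E., C. Berenfeld, and D. Kane (2023). Theoretical foundations of ordinal multidimensional scaling, including internal and external unfolding. arXiv:2310.00211.

Bentkus, V. and F. Götze (1997). On the lattice point problem for ellipsoids. *Acta Arithmetica* 80, 101–125.

Bombieri, E. and H. Iwaniec (1986). On the order of $\zeta(\frac12+it)$. *Ann. Scuola Norm. Sup. Pisa* 13, 449–472.

Bourgain, J. (2003). On the Erdős–Volkmann and Katz–Tao ring conjectures. *Geom. Funct. Anal.* 13, 334–365.

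Díaz, J., C. McDiarmid, and D. Mitsche (2018). Learning random points from geometric graphs or orderings. arXiv:1809.09879.

Ellenberg, J. S. and L. Jain (2019). Convergence rates for ordinal embedding. arXiv:1904.12994.

Esseen, C.-G. (1966). On the Kolmogorov–Rogozin inequality for the concentration function. *Z. Wahrsch. Verw. Gebiete* 5, 210–216.

Falconer, K. J. (1985). On the Hausdorff dimensions of distance sets. *Mathematika* 32, 206–212.

Iosevich, A., H. Jorati, and I. Łaba (2009). Geometric incidence theorems via Fourier analysis. *Trans. Amer. Math. Soc.* 361. arXiv:0709.3786.

Jain, L., K. Jamieson, and R. Nowak (2016). Finite sample prediction and recovery bounds for ordinal embedding. arXiv:1606.07081.

Kleindessner, M. and U. von Luxburg (2014). Uniqueness of ordinal embedding. *Proceedings of the 27th Conference on Learning Theory*, 40–67.

Shepard, R. N. (1966). Metric structures in ordinal data. *Journal of Mathematical Psychology* 3, 287–315.

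Sikorska, J. and T. Szostok (2004). On mappings preserving equilateral triangles. *Journal of Geometry* 80, 209–218.

Tao, T. and V. Vu (2006). *Additive Combinatorics*. Cambridge University Press.
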